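\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[total={6.4in,9in}]{geometry}
\usepackage{hyperref}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\linf}{\lambda_1^\infty}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{challenge}{Challenge}

\title{Poisson sampling of inhomogeneous branching Brownian motions.\\
A short proof of the genealogical limit in fully pushed fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a critical branching Brownian motion on the half-line, absorbed at the origin, whose branching rate is constant outside a compact set. In the fully pushed regime, Schertzer and Tourniaire proved a Kolmogorov estimate, a Yaglom law and the convergence of the marked genealogy to a Brownian coalescent point process. We give a short proof of these results under the same assumptions.

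The law of a Poisson sample of the population solves a quadratic evolution equation. One averaging lemma reduces this equation to an explicit ODE, whose solution describes a Poisson sample of the coalescent point process. The survival probability follows from the same limit and Jensen's inequality. The proof needs no spatial cutoff, spectral decomposition, rate of mixing or many-to-few formula.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The model and assumptions}

We work with the model of Schertzer and Tourniaire \cite{ST}. Let $W:[0,\infty)\to[0,\infty)$ be continuously differentiable with support in $[0,1]$, and put
\[
r(x)=\tfrac12\big(1+W(x)\big).
\]
Particles follow independent Brownian motions with drift $-\mu$, split in two at rate $r(x)$ when at $x$, and are removed when they hit $0$. Under $\P_x$, this branching Brownian motion (BBM) starts from one particle at $x>0$. The population at time $t$ is $\mathcal N_t$, its size is $Z_t$, and the position of $w\in\mathcal N_t$ is $x_w$. For $w,w'\in\mathcal N_t$, let $d_t(w,w')$ be the time elapsed since their ancestral lines separated, with $d_t(w,w)=0$.

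\paragraph{Critical and fully pushed regime.}
For $L>1$, let $\lambda_1(L)$ be the largest eigenvalue of
\begin{equation}\label{eq:SL}
\tfrac12v''+\tfrac12Wv=\lambda v
\end{equation}
on $[0,L]$ with Dirichlet boundary conditions. By Rayleigh's formula, $\lambda_1(L)$ increases to a finite limit $\linf$. Throughout the paper we assume that
\begin{equation}\label{hfp}\tag{$H_{fp}$}
\linf>\tfrac1{16},
\end{equation}
and we set
\[
\beta=\sqrt{2\linf},\qquad \mu=\sqrt{1+\beta^2}.
\]
This value of $\mu$ makes the BBM critical. Condition \eqref{hfp}, which amounts to $\mu<3\beta$, defines the \emph{fully pushed} regime. The terminology comes from the study of noisy fronts \cite{BHK,Tou}.

\subsection{Main results}

Let $v_L$ be the eigenfunction for $\lambda_1(L)$ with $v_L(1)=1$, extended by $0$ beyond $L$.

\begin{proposition}\label{prop:v}
As $L\to\infty$, $v_L$ converges pointwise and in $\mathrm L^2$ to a function $v\in\mathcal C^2([0,\infty))$ that solves \eqref{eq:SL} with $\lambda=\linf$. Moreover $v(0)=0<v'(0)$, $v>0$ on $(0,\infty)$, and $v(x)=e^{-\beta(x-1)}$ for $x\ge1$.
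\end{proposition}

Let $\tilde h$ and $h$ be the multiples of $e^{-\mu x}v(x)$ and $e^{\mu x}v(x)$ such that $\int\tilde h=\int h\tilde h=1$. They are called $\tilde h^\infty$ and $h^\infty$ in \cite{ST}. By Proposition~\ref{prop:v},
\begin{equation}\label{eq:asymp}
h(x)\asymp(1\wedge x)e^{(\mu-\beta)x},\qquad
\tilde h(x)\asymp(1\wedge x)e^{-(\mu+\beta)x}.
\end{equation}
Write $\av f=\int_0^\infty f(x)\tilde h(x)\,dx$. Since $\mu<3\beta$,
\begin{equation}\label{eq:var}
\av{(1+h)^2}<\infty,\qquad\text{and hence}\qquad
c:=\frac{\Sigma^2}{2}:=\av{rh^2}<\infty .
\end{equation}

\begin{theorem}[Kolmogorov estimate]\label{thm:K}
For all $x,t>0$,
\[
\lim_{N\to\infty}N\,\P_x(Z_{tN}>0)=\frac{2h(x)}{\Sigma^2t}.
\]
\end{theorem}

To describe the genealogy, we associate with a vector $D=(D_1,\dots,D_{k-1})$ the symmetric $k\times k$ matrix with zero diagonal and entries
\begin{equation}\label{eq:matrix}
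D_{i,j}=\max\{D_i,\dots,D_{j-1}\},\qquad i<j.
\end{equation}
Fix $t>0$ and $k\ge1$. For $\theta>0$, let $U^\theta$ be a random variable with
\[
\P(U^\theta\le s)=\frac{(1+\theta)s/t}{1+\theta s/t},\qquad 0\le s\le t.
\]
Draw $\theta$ from the probability measure
\begin{equation}\label{eq:mix}
\frac{k\,\theta^{k-1}}{(1+\theta)^{k+1}}\,d\theta
\end{equation}
on $(0,\infty)$. Given $\theta$, let $H_1,\dots,H_{k-1}$ be independent copies of $U^\theta$, and let $(H_{i,j})$ be the associated matrix.

\begin{theorem}[Yaglom law and limiting genealogies]\label{thm:Y}
Let $x,t>0$. Under $\P_x(\,\cdot\mid Z_{tN}>0)$, the following limits hold in distribution as $N\to\infty$.
\begin{enumerate}
\item[(i)] $Z_{tN}/N$ tends to an exponential variable with mean $\Sigma^2t/2$.
\item[(ii)] If $w_1,\dots,w_k$ are drawn uniformly from $\mathcal N_{tN}$, with or without replacement, then
\[
\Big(\big(d_{tN}(w_i,w_j)/N\big),(x_{w_i})\Big)\longrightarrow
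\big((H_{\sigma_i,\sigma_j}),(X_{\sigma_i})\big).
\]
Here the $X_i$ are i.i.d.\ with density $\tilde h$, $\sigma$ is a uniform permutation of $\{1,\dots,k\}$, and $H$, $X$, $\sigma$ are independent.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:Y} will follow from the convergence of the whole population as a marked metric measure space, which is Theorem~\ref{thm:main} below. Theorems \ref{thm:K}--\ref{thm:main} are due to Schertzer and Tourniaire \cite{ST}. Our contribution is the proof.

\subsection{Comparison with previous work}

Kolmogorov and Yaglom limits are known for broad classes of spatial branching processes \cite{Pow,HHKW,CMS}, and so is the convergence of the genealogical tree \cite{Pow,HP}. These results concern a bounded eigenfunction $h$, so by \eqref{eq:asymp} they do not apply here.

The only earlier proof of Theorems \ref{thm:K}--\ref{thm:main} that we know is that of \cite{ST}, which uses the method of moments of \cite{FS}. There, the BBM is first killed at a level of order $\log N$. Its moments of every order are written in terms of $k$-spines and controlled through the full spectrum of \eqref{eq:SL} and estimates on the Green's function. The survival probability is analysed separately, and the truncations are then removed. Later work applies moments to semipushed fronts \cite{FST} and shows that the moments of positive order suffice for vague convergence \cite{Fou}. The latter result still calls for moments of all orders.

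We replace moments by the probabilities of the possible outcomes of a Poisson sample. All of them are at most the probability that the sample is non-empty, so one first moment bound controls samples of every size. Their evolution equation is quadratic, so \eqref{eq:var} is exactly the condition needed for dominated convergence. This is why we need no cutoff, and why mixing from each fixed starting point, without any rate, is enough.

Several ingredients are borrowed.
\begin{itemize}
\item Writing a uniform sample as a mixture of Bernoulli or Poisson samples is an idea of Lambert \cite{Lam} and Johnston and Lambert \cite{JL}. Proposition~\ref{prop:cpp} is a computation of the kind found in \cite{Lam}. The related device of exponential discounting is used for Galton--Watson trees with finitely many types in \cite{HJR,HJP,AHP}.
\item Cutting a planar sample at a branching point, with test functions of product form, is how the moments are computed in \cite{ST}. The change of potential in Section~\ref{sec:eq} is standard; see for instance \cite{HK}.
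\item Lemma~\ref{lem:av} is an elementary case of the averaging principle for systems with two time scales; see for instance \cite{Kur}.
\item Integrating the survival equation against $\tilde h$ is classical \cite{Pow,HHKW,ST}, as is deducing a rough bound of order $1/t$ from it. We add the $\mathrm L^2$ bound of Lemma~\ref{lem:L2} and use it to read the sharp constant off the Poisson sample.
\end{itemize}
No result of \cite{ST} is used. Besides textbook facts on Brownian motion, ODEs and weak convergence, we rely on the many-to-one formula, Doob's ergodic theorem, and the two topological facts of Section~\ref{sec:mmm}.

\subsection{Notation}

We put $\bar r=\sup r$. Constants $C$ may change from line to line. They may depend on $W$, on the sampling rate and on the test functions, but not on $N$, time or position. Constants $C_x$ depend only on $W$ and $x$. We write $f\asymp g$ if $f/C\le g\le Cf$. For a function $y$ of time and space, $y(t)$ stands for $y(t,\cdot)$. Linear operators act on vectors coordinate by coordinate.

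\section{Outline of the proof}

\subsection{Marked metric measure spaces}\label{sec:mmm}

The marks take values in the Polish space $E=(0,\infty)$. A marked metric measure space (mmm-space) $M=[\mathcal X,d,\nu]$ consists of a complete separable metric space $(\mathcal X,d)$ and a measure $\nu$ on $\mathcal X\times E$ with total mass $|M|\in(0,\infty)$. A \emph{polynomial} of degree $k\ge1$ is a functional
\[
\Phi(M)=\int\varphi\big((d(w_i,w_j))_{i,j\le k},(x_i)_{i\le k}\big)\prod_{i=1}^k\nu(dw_i,dx_i)
\]
with $\varphi$ bounded and continuous. Constants are the polynomials of degree $0$. Let $\mathbb M$ be the set of mmm-spaces, two spaces being identified when all polynomials agree on them. The polynomials generate the \emph{marked Gromov-weak topology} on $\mathbb M$. We need two facts.
\begin{enumerate}
\item[(F1)] $\mathbb M$ is Polish. For the subset $\mathbb M_1$ of spaces of mass one, this is \cite[Theorem~2]{DGP}. Normalising $\nu$ gives a homeomorphism from $\mathbb M$ to $(0,\infty)\times\mathbb M_1$.
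\item[(F2)] Let $\mathcal A$ be an algebra of bounded continuous functions on a Polish space which generates the topology (that is, strongly separates points). If random elements satisfy $\E[f(M_n)]\to\E[f(M)]$ for all $f\in\mathcal A$, then $M_n\to M$ in distribution \cite[Theorem~3.4.5(b)]{EK}.
\end{enumerate}

\subsection{The marked Brownian coalescent point process}

Let $\mathcal P$ be a Poisson point process on $(0,\infty)^2$ with intensity $s^{-2}ds\,d\ell$. We call $s$ the height of an atom $(s,\ell)$ and $\ell$ its location. Let $Y_t$ be the first location of an atom of height at least $t$. For $\ell<\ell'$, let $d(\ell,\ell')$ be the largest height of an atom located in $[\ell,\ell']$. Given a finite non-zero measure $m$ on $E$, the marked Brownian coalescent point process (CPP) with parameters $(t,m)$ is the completion of
\[
\big[\,[0,Y_t),\ d,\ \mathrm{Leb}\otimes m\,\big];
\]
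see \cite{Pop,ST}. We write $M_t^\infty$ for the CPP with parameters $(t,\frac{\Sigma^2}2\tilde h(x)dx)$.

\subsection{Convergence of mmm-spaces}

On the event $\{Z_{tN}>0\}$, define
\[
M_t^N=\Big[\mathcal N_{tN},\ \frac1Nd_{tN},\ \frac1N\sum_{w\in\mathcal N_{tN}}\delta_{(w,x_w)}\Big].
\]

\begin{theorem}\label{thm:main}
Let $x,t>0$. Under $\P_x(\,\cdot\mid Z_{tN}>0)$, $M_t^N$ converges in distribution to $M^\infty_t$ in the marked Gromov-weak topology as $N\to\infty$.
\end{theorem}

\subsection{The Poisson sample}\label{sec:sample}

At each branching event, call one child left and the other right. This orders $\mathcal N_{tN}$. The CPP is ordered by location. In both spaces, $d(w,w'')=d(w,w')\vee d(w',w'')$ whenever $w\le w'\le w''$.

Fix $\gamma>0$. Given either space, draw a Poisson point process with intensity $\gamma\nu$ and list its points from left to right, with multiplicity. The \emph{sample}
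\[
S=(K;\ X_1,\dots,X_K;\ D_1,\dots,D_{K-1})
\]
records the number of points, their marks, and the distances between consecutive points. All other distances are then given by \eqref{eq:matrix}. We write $S_t^N$ for the sample of $M^N_t$ and $S^\infty_t$ for that of $M_t^\infty$. Thus $S_t^N$ picks each particle of $\mathcal N_{tN}$ an independent Poisson$(\gamma/N)$ number of times. If $Z_{tN}=0$, we set $K=0$.

Fix $k\ge1$ and bounded continuous functions $f_1,\dots,f_k$ on $E$ and $\psi_1,\dots,\psi_{k-1}$ on $[0,\infty)$. Our test functions are $F_0(S)=\one_{\{K\ge1\}}$ and
\[
F_{i,j}(S)=\one_{\{K=j-i+1\}}\prod_{l=i}^jf_l(X_{l-i+1})\prod_{l=i}^{j-1}\psi_l(D_{l-i+1}),
\qquad 1\le i\le j\le k.
\]
We collect them in a vector $F=(F_0,(F_{i,j}))$. With $\rho=c\gamma$, let $a(t)$ be the vector with coordinates
\begin{equation}\label{eq:a}
a_0(t)=\frac{\gamma}{1+\rho t},\qquad
a_{i,j}(t)=\frac{\gamma}{(1+\rho t)^2}\prod_{l=i}^j\av{f_l}\prod_{l=i}^{j-1}\int_0^t\frac{\rho\,\psi_l(s)}{(1+\rho s)^2}\,ds .
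\end{equation}

\begin{proposition}[Sampling from the CPP]\label{prop:cpp}
Let $\theta=\rho t$. The sample $S_t^\infty$ satisfies $\P(K=n)=\theta^n/(1+\theta)^{n+1}$ for $n\ge0$. Given $K$, the $X_i$ and the $D_i$ are all independent, the $X_i$ have density $\tilde h$, and the $D_i$ are distributed as $U^\theta$. Moreover,
\[
\E[F(S_t^\infty)]=ct\,a(t).
\]
\end{proposition}

\begin{proof}
Let $\ell_0=0$ and let $\ell_1<\ell_2<\cdots$ be a Poisson process of rate $\rho$ with i.i.d.\ marks of density $\tilde h$, independent of $\mathcal P$. The sample consists of the points $\ell_i<Y_t$, $i\ge1$. The variables $D_i=d(\ell_i,\ell_{i+1})$, $i\ge0$, are i.i.d., with
\[
\P(D_i\le s)=\int_0^\infty\rho e^{-\rho\ell}e^{-\ell/s}\,d\ell=\frac{\rho s}{1+\rho s},
\]
and $K=\min\{i\ge0:D_i\ge t\}$. Conditioned to be less than $t$, $D_i$ has the law of $U^\theta$. This gives the law of the sample. For the last formula, note that $\P(K\ge1)=\rho t/(1+\rho t)$, that $D_i$ has density $\rho/(1+\rho s)^2$, and that $\P(D_0<t\le D_n)=\rho t/(1+\rho t)^2$ for $n\ge1$.
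\end{proof}

The counterpart for the BBM concerns the unconditioned quantity
\[
y^N(t,x):=N\,\E_x[F(S^N_t)],\qquad t\ge0,\ x>0.
\]

\begin{theorem}\label{thm:sample}
For all $x,t>0$, we have $y^N(t,x)\to h(x)a(t)$ as $N\to\infty$.
\end{theorem}

Here is the idea. In Section~\ref{sec:eq} we show that $y^N$ solves an integrated form of
\[
\partial_ty=N\big(\tfrac12\partial_{xx}y-\mu\partial_xy+ry\big)+rB(t,y),
\]
where $B$ is the quadratic map with coordinates
\begin{equation}\label{eq:B}
B_0(t,y)=-y_0^2,\qquad
B_{i,j}(t,y)=-2y_0\,y_{i,j}+\sum_{l=i}^{j-1}\psi_l(t)\,y_{i,l}\,y_{l+1,j}.
\end{equation}
The fast linear term should make $y^N(t)$ proportional to $h$. This term vanishes when we integrate against $\tilde h$, which leaves the ODE $\dot a=cB(t,a)$, solved by \eqref{eq:a}. Two points need an argument.

\begin{challenge}
The function $h$ is unbounded and the linear flow does not mix uniformly in the starting point. Sections \ref{sec:mean} and \ref{sec:cv} show that pointwise mixing and \eqref{eq:var} suffice.
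\end{challenge}

\begin{challenge}
The sample misses populations of size $o(N)$. Section~\ref{sec:surv} shows that they contribute only $o(1/N)$ to the survival probability.
\end{challenge}

\section{The sampling equation}\label{sec:eq}

Under $\mathbf E_x$, let $\xi$ be a Brownian motion with drift $-\mu$ started at $x$, and let $\tau$ be its hitting time of $0$. Define the semigroups
\[
P_tf(x)=\mathbf E_x\big[e^{\int_0^tr(\xi_s)ds}f(\xi_t);\,t<\tau\big],\qquad
R_tf(x)=\mathbf E_x\big[e^{-\int_0^tr(\xi_s)ds}f(\xi_t);\,t<\tau\big].
\]
The many-to-one formula (see e.g.\ \cite{HK}) states that $P_tf(x)=\E_x[\sum_{w\in\mathcal N_t}f(x_w)]$ for measurable $f\ge0$.

\begin{proposition}\label{prop:eq}
For $0\le t'\le t$,
\begin{equation}\label{eq:y}
y^N(t)=P_{N(t-t')}\,y^N(t')+\int_{t'}^tP_{N(t-s)}\big[rB(s,y^N(s))\big]\,ds .
\end{equation}
Likewise, the survival probability $u(t,x)=\P_x(Z_t>0)$ satisfies
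\begin{equation}\label{eq:u}
u(t)=P_t1-\int_0^tP_{t-s}\big[r\,u(s)^2\big]\,ds .
\end{equation}
\end{proposition}

\begin{proof}
We work in the original time scale, with the bounded function $z(t,x)=\E_x[F(S^N_{t/N})]$. Suppose that the initial particle branches at time $t-s$ and position $x'$. The sample is then the concatenation of two independent samples, each distributed as $S^N_{s/N}$ under $\P_{x'}$. If both are non-empty, the distance at the junction is $s/N$. Writing $z$ for $z(s,x')$, the conditional expectations of $F_0$ and $F_{i,j}$ are therefore
\[
2z_0-z_0^2\qquad\text{and}\qquad
2(1-z_0)z_{i,j}+\sum_{l=i}^{j-1}\psi_l(s/N)\,z_{i,l}\,z_{l+1,j}.
\]
These are the coordinates at $x'$ of $G(s):=2z(s)+B(s/N,z(s))$. If the initial particle is absorbed before branching, then $F=0$. Hence
\begin{equation}\label{eq:first}
z(t)=R_tz(0)+\int_0^tR_{t-s}[rG(s)]\,ds .
\end{equation}

We now pass from $R$ to $P$. Integrate the derivative of $s\mapsto\exp(\int_0^sr(\xi)-\int_s^tr(\xi))$ over $[0,t]$ and apply the Markov property. For bounded $f$, this gives $P_tf-R_tf=2\int_0^tP_{t-s}[rR_sf]\,ds$. By \eqref{eq:first} and Fubini's theorem,
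\[
2\int_0^tP_{t-s}[rz(s)]\,ds=(P_t-R_t)z(0)+\int_0^t(P_{t-s}-R_{t-s})[rG(s)]\,ds .
\]
Adding this to \eqref{eq:first}, we get
\[
z(t)=P_tz(0)+\int_0^tP_{t-s}\big[rB(s/N,z(s))\big]\,ds .
\]
As $y^N(t)=Nz(Nt)$ and $B$ is homogeneous of degree two in $y$, this is \eqref{eq:y} for $t'=0$. The semigroup property gives the general case. Finally, $u$ satisfies \eqref{eq:first} with $u(0)=1$ and $G=2u-u^2$, so the same computation yields \eqref{eq:u}.
\end{proof}

\section{The mean semigroup}\label{sec:mean}

\subsection{Preliminaries}

\begin{proof}[Proof of Proposition~\ref{prop:v}]
Let $\chi_\lambda$ solve \eqref{eq:SL} on $[0,\infty)$ with $\chi_\lambda(0)=0$ and $\chi_\lambda'(0)=1$. It depends continuously on $\lambda$, uniformly on compact sets. A principal eigenfunction has no interior zero, so $\chi_{\lambda_1(L)}>0$ on $(0,L)$, and thus $\chi_{\linf}\ge0$. A zero of $\chi_{\linf}$ in $(0,\infty)$ would be a double zero, which is impossible for a non-trivial solution. Therefore $v_L$ converges locally uniformly to $v=\chi_{\linf}/\chi_{\linf}(1)$, which is positive on $(0,\infty)$. For large $L$ and $\beta_L=\sqrt{2\lambda_1(L)}$, solving \eqref{eq:SL} on $[1,L]$ gives
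\[
v_L(x)=\frac{\sinh(\beta_L(L-x))}{\sinh(\beta_L(L-1))}\le e^{-\beta_L(x-1)}.
\]
Letting $L\to\infty$ identifies $v$ on $[1,\infty)$. The convergence in $\mathrm L^2$ follows by domination.
\end{proof}

\subsection{Heat kernel estimates}

We use Doob's theorem in the following form \cite[Theorem~1]{KS}. Let $Q$ be a Markov kernel on a Polish space with an invariant probability $\Pi$. If the measures $Q(x,\cdot)$ are mutually equivalent, then $Q^n(x,\cdot)\to\Pi$ in total variation for every $x$.

\begin{lemma}\label{lem:P}
Let $x>0$ and $t\ge0$.
\begin{enumerate}
\item[(i)] $P_th=h$, and $\av{P_tf}=\av f$ whenever $f\ge0$ or $\av{|f|}<\infty$.
\item[(ii)] $P_t1\le C(1+h)$ and $P_t[(1+h)^2](x)\le Ce^{\bar rt+2\mu x}$.
\item[(iii)] If $t\ge1$ and $f\ge0$, then $P_tf(x)\le C_x\av f$.
\item[(iv)] $\delta_n(x):=\sup_{|f|\le1+h}|P_nf(x)-h(x)\av f|$ tends to $0$ as the integer $n$ tends to $\infty$.
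\end{enumerate}
\end{lemma}

\begin{proof}
By Girsanov's theorem, for $t>0$ the operator $P_t$ has the kernel $p_t(x,x')=e^{\mu(x-x')}g_t(x,x')$, where
\[
g_t(x,x')=\frac{e^{-(x-x')^2/2t}}{\sqrt{2\pi t}}\,
\mathbf E\Big[e^{\int_0^t(r(b_s)-\mu^2/2)ds};\ \min b>0\Big]
\]
and $b$ is a Brownian bridge of length $t$ from $x$ to $x'$. Time reversal shows that $g_t$ is symmetric. The bridge stays positive with probability $1-e^{-2xx'/t}$, so
\begin{equation}\label{eq:p1}
0<p_1(x,x')\le Cxx'e^{\mu(x-x')-(x-x')^2/2}.
\end{equation}

(i) Equation \eqref{eq:SL} and the choice of $\mu$ give $\frac12h''-\mu h'+rh=0$. By It\^o's formula, $e^{\int_0^sr(\xi)}h(\xi_s)$ stopped at $\tau$ is a local martingale. On $[0,t]$ it is dominated by the integrable variable $C\exp(\bar rt+\mu\max_{s\le t}\xi_s)$. Since $h(0)=0$, we obtain $P_th=h$, that is, $\int g_t(x,x')v(x')dx'=v(x)$. By symmetry of $g_t$, this also reads $\int\tilde h(x)p_t(x,x')dx=\tilde h(x')$.

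(ii) We have $P_t1\le e^{\bar r}$ for $t\le1$, and \eqref{eq:p1} gives $P_11(x)\le Cx$ for $x\le1$. So $P_11\le Ch$ by \eqref{eq:asymp}, and then $P_t1\le Ch$ for $t\ge1$ by (i). The second bound holds because $(1+h(x))^2\le Ce^{2\mu x}$ and $e^{2\mu\xi_t}$ is a martingale.

(iii) By \eqref{eq:p1} and \eqref{eq:asymp}, $p_1(x,\cdot)\le C_x\tilde h$. Hence $P_tf(x)\le C_x\av{P_{t-1}f}=C_x\av f$.

(iv) By (i) and \eqref{eq:p1}, $Qf=P_1(hf)/h$ defines a Markov kernel with a positive density and with invariant probability $\Pi(dx)=h(x)\tilde h(x)dx$. Let $|f|\le1+h$ and $f^*=P_1f/h$. Then $|f^*|\le C$, because $P_11\le Ch$, and $\Pi(f^*)=\av f$. Therefore
\[
|P_nf(x)-h(x)\av f|=h(x)\,|Q^{n-1}f^*(x)-\Pi(f^*)|\le Ch(x)\,\|Q^{n-1}(x,\cdot)-\Pi\|_{\mathrm{TV}},
\]
and Doob's theorem applies.
\end{proof}

\section{Convergence of the samples}\label{sec:cv}

\subsection{Averaging}

\begin{lemma}\label{lem:av}
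Let $y^N$ be solutions of \eqref{eq:y} such that $|y^N(t,x)|\le C(1+h(x))$ for all $N,t,x$. Let $a$ solve $\dot a=cB(t,a)$ on $[0,\infty)$, and suppose that $\av{y^N(0)}\to a(0)$. Then $y^N(t,x)\to h(x)a(t)$ for all $t,x>0$.
\end{lemma}

\begin{proof}
Put $a^N(t)=\av{y^N(t)}$. Integrating \eqref{eq:y} against $\tilde h$ and using Lemma~\ref{lem:P}(i), we get
\begin{equation}\label{eq:aN}
a^N(t)=a^N(0)+\int_0^t\av{rB(s,y^N(s))}\,ds .
\end{equation}
The map $B$ is quadratic with bounded coefficients, so
\begin{equation}\label{eq:dom}
|rB(s,y^N(s))|\le C(1+h)^2 .
\end{equation}
By \eqref{eq:var}, the functions $a^N$ are uniformly bounded and uniformly Lipschitz. Every subsequence thus has a further subsequence along which $a^N$ converges locally uniformly to some $a^*$. We argue along this subsequence.

Fix $t,x>0$ and an integer $n$. For $N>n/t$, apply \eqref{eq:y} with $t'=t-n/N$. By \eqref{eq:dom} and Lemma~\ref{lem:P}(ii),
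\[
\big|y^N(t,x)-h(x)\,a^N(t-n/N)\big|\le C\delta_n(x)+\frac{Cn}{N}\,e^{\bar rn+2\mu x}.
\]
Let $N\to\infty$ and then $n\to\infty$. Lemma~\ref{lem:P}(iv) shows that $y^N(t,x)\to h(x)a^*(t)$.

This holds for all $t,x>0$. By \eqref{eq:dom} and \eqref{eq:var}, dominated convergence applies in \eqref{eq:aN} and gives
\[
a^*(t)=a(0)+\av{rh^2}\int_0^tB(s,a^*(s))\,ds .
\]
Since $\av{rh^2}=c$ and $B$ is locally Lipschitz in its second argument, $a^*=a$. The limit does not depend on the subsequence, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sample}}

At time $0$, the sample consists of a Poisson$(\gamma/N)$ number of copies of the initial particle. Hence
\[
y_0^N(0)=N(1-e^{-\gamma/N}),\qquad
y^N_{i,i}(0)=\gamma e^{-\gamma/N}f_i,\qquad
|y^N_{i,j}(0)|\le C/N\quad(i<j),
\]
so that $\av{y^N(0)}\to a(0)$, with $a$ as in \eqref{eq:a}. Since $B_0\le0$, equation \eqref{eq:y} and Lemma~\ref{lem:P}(ii) give
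\[
0\le y_0^N(t)\le\gamma P_{Nt}1\le C(1+h).
\]
The same bound holds for $|y^N_{i,j}(t)|$, because $|F_{i,j}|\le CF_0$. Finally, differentiating \eqref{eq:a} by the product rule yields
\[
\dot a_0=-ca_0^2,\qquad
\dot a_{i,j}=-2ca_0\,a_{i,j}+c\sum_{l=i}^{j-1}\psi_l(t)\,a_{i,l}\,a_{l+1,j}.
\]
This is $\dot a=cB(t,a)$, and Lemma~\ref{lem:av} concludes the proof. \qed

\section{Survival probability}\label{sec:surv}

Recall that $u(t,x)=\P_x(Z_t>0)$.

\subsection{Step 1. A rough bound}

\begin{lemma}\label{lem:L2}
For all $t>0$, we have $\av{u(t)^2}\le16/t^2$.
\end{lemma}

\begin{proof}
Let $A(t)=\av{u(t)}>0$. By \eqref{eq:u} and Lemma~\ref{lem:P}(i), $A(t)=1-\int_0^t\av{ru(s)^2}ds$. Since $r\ge\frac12$ and $\tilde h$ is a probability density, Jensen's inequality gives $\dot A\le-A^2/2$ almost everywhere. Hence $A(t)\le2/t$. As $u$ is non-increasing in time,
\[
\frac t4\,\av{u(t)^2}\le\int_{t/2}^t\av{ru(s)^2}\,ds\le A(t/2)\le\frac4t. \qedhere
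\]
\end{proof}

\subsection{Step 2. The Kolmogorov estimate}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
A non-empty sample requires survival, so $Nu(tN,x)\ge y_0^N(t,x)$. Apply Theorem~\ref{thm:sample} and let $\gamma\to\infty$ to obtain
\[
\liminf_{N\to\infty}Nu(tN,x)\ge\frac{h(x)}{ct}.
\]

For the upper bound, consider independent events with probabilities $q_1,\dots,q_n$, and let $p\in(0,1)$. A union bound over the events with $q_i>p$ shows that
\begin{equation}\label{eq:union}
1-\prod_{i=1}^n(1-q_i)\le1-(1-p)^n+\frac1p\sum_{i=1}^nq_i^2 .
\end{equation}
Fix $\eps\in(0,t)$ and take $p=1-e^{-\gamma/N}$, the probability that a given particle is sampled. Apply \eqref{eq:union} to the numbers $u(\eps N,x_w)$, $w\in\mathcal N_{(t-\eps)N}$, and take expectations. By the branching property and the many-to-one formula,
\[
Nu(tN,x)\le y_0^N(t-\eps,x)+\frac Np\,P_{(t-\eps)N}\big[u(\eps N)^2\big](x).
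\]
For large $N$, Lemmas \ref{lem:P}(iii) and \ref{lem:L2} bound the last term by $16C_x/(Np\,\eps^2)$. Since $Np\to\gamma$ and $a_0(s)\le1/(cs)$, Theorem~\ref{thm:sample} gives
\[
\limsup_{N\to\infty}Nu(tN,x)\le\frac{h(x)}{c(t-\eps)}+\frac{16C_x}{\gamma\eps^2}.
\]
Let $\gamma\to\infty$ and then $\eps\to0$, and recall that $c=\Sigma^2/2$.
\end{proof}

\section{Convergence of metric spaces}

Fix $x,t>0$, and write $\E^N$ for $\E_x[\,\cdot\mid Z_{tN}>0]$.

\subsection{From samples to polynomials}

Let $\Phi$ be a polynomial of degree $k\ge1$ with test function $\varphi$. With the notation \eqref{eq:matrix}, set
\[
\hat\varphi(X,D)=\frac1{k!}\sum_\sigma\varphi\big((D_{\sigma_i,\sigma_j}),(X_{\sigma_i})\big),
\]
where $\sigma$ ranges over the permutations of $\{1,\dots,k\}$. This function is bounded and continuous on $E^k\times[0,\infty)^{k-1}$.

Let $M$ be $M_t^N$ or $M^\infty_t$. Given $M$, the size $K$ of the sample is Poisson with mean $\gamma|M|$. Given also $K=k$, the sampled points listed in uniformly random order are i.i.d.\ with law $\nu/|M|$. Therefore
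\begin{equation}\label{eq:pois}
\E\big[\one_{\{K=k\}}\hat\varphi(X,D)\,\big|\,M\big]=\frac{\gamma^k}{k!}\,e^{-\gamma|M|}\,\Phi(M).
\end{equation}

\subsection{Proof of Theorems \ref{thm:Y} and \ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The vector $F$ vanishes on the empty sample. By Theorems \ref{thm:K} and \ref{thm:sample} and Proposition~\ref{prop:cpp},
\begin{equation}\label{eq:cond}
\E^N[F(S_t^N)]=\frac{y^N(t,x)}{Nu(tN,x)}\longrightarrow ct\,a(t)=\E[F(S_t^\infty)].
\end{equation}
Products of bounded continuous functions of one variable determine weak convergence on a product of Polish spaces \cite[Proposition~3.4.6]{EK}. The coordinate $F_{1,k}$ of \eqref{eq:cond} thus shows that the law of $(X,D)$, restricted to $\{K=k\}$, converges weakly. By \eqref{eq:pois},
\begin{equation}\label{eq:disc}
\E^N\big[e^{-\gamma|M_t^N|}\Phi(M_t^N)\big]\longrightarrow\E\big[e^{-\gamma|M_t^\infty|}\Phi(M_t^\infty)\big]
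\end{equation}
for every $\gamma>0$ and every polynomial $\Phi$ of degree $k\ge1$. Since $\P(K=0\mid M)=e^{-\gamma|M|}$, the coordinate $F_0$ gives \eqref{eq:disc} in degree $0$.

The functions $M\mapsto e^{-\gamma|M|}\Phi(M)$ are continuous, and they are bounded because $|\Phi(M)|\le\|\varphi\|_\infty|M|^k$. They are stable under products, so they span an algebra. They generate the topology of $\mathbb M$, since each polynomial $\Phi$ is the ratio of $e^{-|M|}\Phi(M)$ to $e^{-|M|}$. The theorem follows from \eqref{eq:disc}, (F1) and (F2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Y}]
The total mass is continuous on $\mathbb M$, and $|M^\infty_t|=cY_t$ is exponential with mean $ct$. This proves (i).

For (ii), first sample with replacement. The expected value of $\varphi$ at the distances and marks of the $k$ particles is $\E^N[\Phi(M^N_t)/|M^N_t|^k]$. The function $M\mapsto\Phi(M)/|M|^k$ is bounded and continuous on $\mathbb M$, so by Theorem~\ref{thm:main} this expectation converges to
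\[
\E\bigg[\frac{\Phi(M_t^\infty)}{|M_t^\infty|^k}\bigg]
=\int_0^\infty\E\Big[\frac{\gamma^k}{k!}e^{-\gamma|M_t^\infty|}\Phi(M_t^\infty)\Big]\frac{k\,d\gamma}{\gamma}.
\]
Use \eqref{eq:pois} and Proposition~\ref{prop:cpp}, and substitute $\theta=ct\gamma$. The integral becomes
\[
\int_0^\infty\frac{k\,\theta^{k-1}}{(1+\theta)^{k+1}}\,
\E\big[\hat\varphi\big((X_1,\dots,X_k),(U_1^\theta,\dots,U_{k-1}^\theta)\big)\big]\,d\theta,
\]
where the $X_i$ have density $\tilde h$, the $U_i^\theta$ are copies of $U^\theta$, and all are independent. By \eqref{eq:mix}, this equals $\E[\varphi((H_{\sigma_i,\sigma_j}),(X_{\sigma_i}))]$.

Given the population, and provided that $Z_{tN}\ge k$, sampling with and without replacement differ by at most $k^2/Z_{tN}$ in total variation. By (i), $Z_{tN}\to\infty$ in conditional probability, so both schemes have the same limit.
\end{proof}

\end{document}
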